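\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof That No Representative Democracy Is Gerrymander-Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mori2026} proves that no social welfare function is representatively consistent, weakly Paretian, anonymous, and neutral. We give short, self-contained proofs of this result for ordinal preferences and for expected utility preferences. The first uses the pigeonhole principle and a few three-person elections, and needs only a finite electorate. The second divides one three-person electorate into districts in two ways.
\end{abstract}

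\section{Introduction}

When voters act through district representatives, whoever draws the districts may be able to choose the result. A rule that denies the mapmaker this power is \emph{representatively consistent} \citep{chambers2008}: replacing each voter's preference by the collective preference of her district never changes the collective preference of the whole. \citet{mori2026} shows that no such rule for aggregating preferences is also weakly Paretian, anonymous, and neutral. His proofs draw on two characterization theorems, due to Chambers for ordinal preferences and to Harsanyi for expected utility preferences. Can the conflict be seen directly?

We show that it can, with no appeal to either theorem or to any other outside result.

With ordinal preferences, a counting argument shows that two voters with preference $p$ and one with preference $q$ produce the same social preference as one voter of each kind. We then examine four rankings of four alternatives. Weak Pareto forces two three-person electorates to rank a certain pair strictly, while symmetry forces one of them to tie that pair. The proof uses at most 450 individuals, so it also removes Mori's assumption that the population is infinite.

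With expected utility preferences, we exhibit three voters and two district maps whose legislatures differ only by a cyclic relabeling of three alternatives. Society must then be indifferent among these alternatives, although the legislators agree on a strict comparison of two lotteries over them.

Section \ref{sec.ord} states the ordinal theorem and Section \ref{sec.eu} the expected utility theorem. Section \ref{sec.ind} comments on the axioms. The appendix contains the proofs.

\textbf{Related Literature.} Both theorems are due to \citet{mori2026}, apart from the extension of the first to finite populations, and we know of no proofs other than his. His ordinal proof represents the rule as the meet of a semilattice, proves an incomparability lemma for that semilattice, determines further meets by elimination, and ends with a separate argument for each of three cases. We borrow three ideas from it: restricting attention to four alternatives, evaluating two-person profiles by symmetry, and listing the three possible aggregates of a ranking and its reverse. What is new is Step 2 of our proof of Theorem \ref{thm.ord}. It replaces the analysis of the semilattice and allows one observation to settle all three cases.

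\citet{chambers2008} shows that, with finitely many possible votes and infinitely many potential voters, every unanimous, anonymous, and representatively consistent rule is a semilattice meet. Our Lemma \ref{lemma.weights} is a small part of that result, which we prove directly. The phenomenon behind it is that one coincidence between two mixtures spreads along the segment containing them. This is also familiar from the theory of barycentric algebras \citep{neumann1970}.

For expected utility preferences, Mori repeatedly applies the weak Pareto version of the aggregation theorem of \citet{harsanyi1955}, due to \citet{weymark1993} and \citet{demeyer1995}. We need only a standard perturbation argument from that literature (Lemma \ref{lemma.indiff}). Like Mori, we use a cyclic permutation to force a three-way tie. He applies it to a Condorcet profile, whereas we apply it to the legislatures of two different maps.

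\section{Ordinal Preferences} \label{sec.ord}

The model is Mori's. There is a set $I$ of at least three individuals and a set $X$ of alternatives; either may be infinite. A \emph{preference} is a complete and transitive relation on $X$. A \emph{profile} assigns a preference to each member of a nonempty finite subset of $I$. A \emph{social welfare function} $f$ assigns a preference to every profile. The axioms are as follows.

\begin{definition}
Representative consistency. Partition the individuals of a profile into blocks, and give each individual the preference that $f$ assigns to the subprofile of her block. Then $f$ takes the same value at the new profile as at the original one.
\end{definition}

\begin{definition}
Weak Pareto. If every individual in a profile strictly prefers $x$ to $y$, then so does the social preference.
\end{definition}

\begin{definition}
Anonymity. If a bijection between the individuals of two profiles preserves their preferences, then $f$ takes the same value at both.
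\end{definition}

A permutation $\rho$ of $X$ acts on preferences: $\rho(p)$ ranks $\rho(x)$ against $\rho(y)$ as $p$ ranks $x$ against $y$.

\begin{definition}
Neutrality. Applying a permutation $\rho$ of $X$ to every preference in a profile changes the social preference from $p$ to $\rho(p)$.
\end{definition}

\begin{theorem} \label{thm.ord}
Let $|X| \geq 4$, and let $I$ be infinite or have at least $450$ members. Then representative consistency, weak Pareto, anonymity, and neutrality are incompatible.
\end{theorem}

The case of countably infinite $I$ is Theorem 1 of \citet{mori2026}, who also shows that the axioms are compatible when $|X| \leq 3$. We make no claim that 450 is the best bound.

\section{Expected Utility Preferences} \label{sec.eu}

Now a \emph{preference} is a relation on the finitely supported lotteries over $X$ that is represented by the expectation of some utility index $u: X \to \mathbb{R}$. We identify each alternative with the lottery that yields it for sure. A social welfare function $\phi$ assigns such a preference to every profile of such preferences.

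The axioms are those of Section \ref{sec.ord}, with two adjustments. Weak Pareto applies to all pairs of lotteries. A permutation $\rho$ sends the preference with index $u$ to the preference with index $u \circ \rho^{-1}$.

\begin{theorem} \label{thm.eu}
Let $|X| \geq 3$ and $|I| \geq 3$. For expected utility preferences, representative consistency, weak Pareto, anonymity, and neutrality are incompatible.
\end{theorem}

This is Theorem 2 of \citet{mori2026}.

\section{Independence of Axioms} \label{sec.ind}

\citet[Section 4]{mori2026} shows by example, for finite $X$, that none of the four axioms can be dropped from either theorem. Our proofs show that few instances of them are needed. The proof of Theorem \ref{thm.eu} applies representative consistency twice, to a single profile. The proof of Theorem \ref{thm.ord} involves more than three individuals only in establishing the identity $f(p,p,q) = f(p,q)$. For rules that satisfy this identity, the ordinal impossibility therefore holds with three individuals.

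\appendix

\section{Proofs of Results in Section \ref{sec.ord}}

Assume the hypotheses of Theorem \ref{thm.ord}, and suppose that $f$ satisfies the four axioms. By anonymity, we may write a profile as a list of preferences whose order is irrelevant. Permutations are written in cycle notation.

\subsection{Remarks and Lemmas}

\begin{remark}[Symmetry] \label{rem.sym}
A preference fixed by a permutation $\rho$ of finite order has $x \sim \rho(x)$ for every $x$. Otherwise we would get a strict cycle $x \succ \rho(x) \succ \rho^2(x) \succ \dots \succ x$, or its reverse. By neutrality, this applies to the social preference whenever $\rho$ merely reorders the profile.
\end{remark}

In particular, if every individual is indifferent between $x$ and $y$, then $(x\,y)$ fixes the profile and society is indifferent as well. Together with weak Pareto, this gives \emph{unanimity}: $f(p, \dots, p) = p$.

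\begin{remark}[Substitution] \label{rem.sub}
Replacing a subprofile by another of the same size and with the same social preference does not change the value of $f$. To see this, apply representative consistency with the subprofile as one block and all other blocks singletons. In particular, by unanimity,
\begin{equation} \label{eq.merge}
f(p,q,r) = f\bigl(f(p,q), f(p,q), r\bigr).
\end{equation}
\end{remark}

Label four of the alternatives $1,2,3,4$. Let $D$ be the set of preferences that rank these four strictly above all other alternatives and tie all the others. By weak Pareto and the preservation of unanimous indifference, $f$ maps profiles drawn from $D$ into $D$. The set $D$ has 75 members, one for each weak order on four alternatives.

\begin{lemma} \label{lemma.weights}
For all $p, q \in D$, $f(p,p,q) = f(p,q)$.
\end{lemma}

\begin{proof}
Let $[i,j]$ be the social preference when $i$ individuals have $p$ and $j$ have $q$. Two of the 76 preferences $[0,75], [1,74], \dots, [75,0]$ coincide, say $[m,n] = [m+h,n-h]$ with $m+n = 75$ and $1 \leq h \leq 75$. By substitution, $[i,j] = [i+h,j-h]$ whenever $i, j \geq 75$ and $i+j \leq |I|$.

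Let $k$ be the largest multiple of $h$ not exceeding 75. Then $2k \geq k+h > 75$ and $6k \leq 450$, so $k/h$ such substitutions give
\[
[3k,3k] = [4k,2k].
\]
Divide the first profile into blocks $(p,q)$ and the second into blocks $(p,p,q)$. By representative consistency and unanimity, the left side is $f(p,q)$ and the right side is $f(p,p,q)$.
\end{proof}

We use the lemma in the following form. For $p,p',q,q' \in D$,
\begin{equation} \label{eq.absorb}
f(p,p') = f(q,q') \quad \Longrightarrow \quad f(p,q,q') = f(q,q').
\end{equation}
Indeed, substitution gives $f(p,q,q') = f(p,p,p')$, which equals $f(p,p')$ by the lemma.

\subsection{Proof of Theorem \ref{thm.ord}}

\begin{proof}
Write members of $D$ from best to worst: $1342$ means $1 \succ 3 \succ 4 \succ 2$, and $13|24$ means $1 \sim 3 \succ 2 \sim 4$. Let
\[
a = 1234, \qquad b = 1342, \qquad c = 3124, \qquad d = 4321.
\]

\emph{Step 1: symmetric pairs.} In each pair below, the indicated permutation exchanges the two preferences, and both preferences make the indicated strict comparison. Remark \ref{rem.sym} and weak Pareto therefore give
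\begin{align}
f(a,3412) = f(b,c) &= 13|24 && \text{using $(1\,3)(2\,4)$ and $1 \succ 2$,} \label{eq.pair1} \\
f(b,4213) &= 14|23 && \text{using $(1\,4)(2\,3)$ and $1 \succ 3$,} \label{eq.pair2} \\
f(c,2431) &= 23|14 && \text{using $(1\,4)(2\,3)$ and $3 \succ 1$.} \label{eq.pair3}
\end{align}

\emph{Step 2: $f(a,b,d)$ and $f(a,c,d)$ both have $3 \succ 2$.} By \eqref{eq.absorb} and \eqref{eq.pair1}, $f(a,b,c) = 13|24$, which ties 2 with 4 and 1 with 3.

Since $c$ has $2 \succ 4$, the preference $f(a,b)$ cannot have $2 \succ 4$: by \eqref{eq.merge} and weak Pareto, $f(a,b,c)$ would have it too. But $a$ and $b$ agree that $3 \succ 4$. Hence $f(a,b)$ has $3 \succ 4 \succsim 2$.

Likewise, since $b$ has $1 \succ 3$, the preference $f(a,c)$ cannot have $1 \succ 3$. But $a$ and $c$ agree that $1 \succ 2$. Hence $f(a,c)$ has $3 \succsim 1 \succ 2$.

Since $d$ also has $3 \succ 2$, the claim follows from \eqref{eq.merge} and weak Pareto.

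\emph{Step 3: contradiction.} Let $r = f(a,d)$. The permutation $(1\,4)(2\,3)$ exchanges $a$ and $d$, so $r$ ties 1 with 4 and 2 with 3. Thus $r$ is $14|23$, $23|14$, or the four-way tie. These are, respectively,
\[
f(b,4213), \qquad f(c,2431), \qquad f(b,2431).
\]
The first two identifications are \eqref{eq.pair2} and \eqref{eq.pair3}. The third holds by neutrality when $r$ is the four-way tie, because $(2\,3\,4)$ then fixes $r$ and sends $(a,d)$ to $(b,2431)$.

In every case, \eqref{eq.absorb} gives $f(b,a,d) = r$ or $f(c,a,d) = r$. Since $r$ ties 2 with 3, this contradicts Step 2.
\end{proof}

\section{Proofs of Results in Section \ref{sec.eu}}

Suppose that $\phi$ satisfies the four axioms. We again write profiles as lists. Remark \ref{rem.sym} holds in this setting with the same proof.

\subsection{A Consequence of Weak Pareto}

\begin{lemma} \label{lemma.indiff}
Suppose all individuals in a profile strictly prefer some lottery $P'$ to some lottery $Q'$. If all of them are indifferent between lotteries $P$ and $Q$, then so is society.
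\end{lemma}

\begin{proof}
For $0 < \varepsilon < 1$, every individual strictly prefers $(1-\varepsilon)P + \varepsilon P'$ to $(1-\varepsilon)Q + \varepsilon Q'$, and hence so does society. Letting $\varepsilon \to 0$ in the social expected utilities gives $P \succsim Q$. Exchanging $P$ and $Q$ gives $Q \succsim P$.
\end{proof}

With weak Pareto, this shows that $\phi(p) = p$ for any single preference $p$ other than complete indifference.

\subsection{Proof of Theorem \ref{thm.eu}}

\begin{proof}
Choose three alternatives $x,y,z$. Let $\langle \alpha, \beta, \gamma \rangle$ be the preference whose utility index equals $\alpha, \beta, \gamma$ at $x,y,z$ and 0 elsewhere. Put
\begin{gather*}
p = \langle -3,1,2 \rangle, \qquad q = \langle 1,-3,2 \rangle, \qquad r = \langle 2,1,-3 \rangle, \\
s = \langle -1,-1,2 \rangle, \qquad t = \langle -1,2,-1 \rangle.
\end{gather*}

\emph{Step 1: $\phi(p,q) = s$ and $\phi(p,r) = t$.} The transposition $(x\,y)$ exchanges $p$ and $q$, and both strictly prefer $z$ to $\frac12 x + \frac12 y$. So $\phi(p,q)$ has $z \succ x \sim y$. Moreover, $p$ and $q$ are indifferent between any alternative outside $\{x,y,z\}$ and the uniform lottery on $\{x,y,z\}$. By Lemma \ref{lemma.indiff}, so is $\phi(p,q)$. These conditions determine its index up to a positive affine transformation, and $\phi(p,q) = s$.

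The same argument gives $\phi(p,r) = t$, since $(x\,z)$ exchanges $p$ and $r$, and both strictly prefer $y$ to $\frac12 x + \frac12 z$.

\emph{Step 2: two maps.} Apply representative consistency to $(p,q,r)$, first with $p$ and $q$ in one block and then with $p$ and $r$ in one block:
\[
\phi(s,s,r) = \phi(p,q,r) = \phi(t,t,q).
\]
The cycle $\rho = (x\,z\,y)$ sends $\langle \alpha, \beta, \gamma \rangle$ to $\langle \beta, \gamma, \alpha \rangle$, so it sends $s$ to $t$ and $r$ to $q$. By neutrality, $\rho$ fixes $\phi(s,s,r)$. By Remark \ref{rem.sym}, this preference has $x \sim y \sim z$.

\emph{Step 3: contradiction.} By Step 2, $\phi(s,s,r)$ is indifferent between $\frac56 x + \frac16 z$ and $y$. But $s$ and $r$ both strictly prefer the former, since $-\frac12 > -1$ and $\frac76 > 1$. This violates weak Pareto.
\end{proof}

\end{document}
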